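\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\LM}{\mathcal{LM}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\BMod}{BMod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Lax}{Lax}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mul}{Mul}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Sp}{Sp}
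\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Rigidity of Associative Ring Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

Let $A$ be an associative ring. One can make new rings from $A$ by forming matrices, polynomials or power series. In each case the new additive group is obtained by applying a functor $G$ to the additive group of $A$, and the new multiplication comes from associative and unital pairings $G(X) \otimes G(Y) \to G(X \otimes Y)$. In other words, $G$ is {\it lax monoidal}. Commutative algebra also has constructions of a different kind, such as the Witt vectors, where the new addition depends on the old multiplication. Bergman and Hausknecht \cite{BH} proved that this does not happen for associative rings: every representable functor from rings to rings has the form
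$$A \mapsto G_{+}(A) \times G_{-}(A^{\op}),$$
with $G_{+}$ and $G_{-}$ lax monoidal. Earlier, Clark and Bergman \cite{CB} had answered a question of Freyd \cite{Freyd} by showing that $A \mapsto A^{\op}$ is the only nontrivial autoequivalence of the category of rings.

Suppose now that we replace rings by associative ring spectra, or by the algebra objects of another additive monoidal $\infty$-category $\calC$. We are then faced with three problems:
\begin{itemize}
\item[$(1)$] Describe the limit-preserving functors $\Alg(\calC) \to \Alg(\calD)$.
\item[$(2)$] Determine the space of autoequivalences of the $\infty$-category $\Alg(\Sp)$ of associative ring spectra.
\item[$(3)$] Decide whether $\calC$ and its tensor product can be recovered from the bare $\infty$-category $\Alg(\calC)$.
\end{itemize}
The classical approach to $(1)$ studies elements of a coproduct of rings and the finitely many identities that they must satisfy. For ring spectra, associativity is an infinite hierarchy of data, and any stage of that hierarchy could be a source of new functors or new symmetries.

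The purpose of this paper is to solve all three problems. We show that the displayed formula gives an {\em equivalence of $\infty$-categories} from pairs $(G_+,G_-)$ of left exact lax monoidal functors to left exact functors $\Alg(\calC) \to \Alg(\calD)$ (Theorem \ref{main}). No representability, connectivity or characteristic hypothesis is needed, and the tensor products need not be commutative in any sense. It follows that the space in $(2)$ is the discrete group $\Z/2\Z$ (Corollary \ref{spectra}), and that $\Alg(\calC)$ determines $\calC$ up to reversing the tensor product on a direct factor (Theorem \ref{reconstruct}).

Our method is to evaluate a functor $\Phi$ on triangular matrix algebras, which we introduce in \S \ref{sec1}. In \S \ref{sec2} we extract from these values a functor $K \colon \calC \to \calD$, and prove that the underlying object of $\Phi(A)$ is $K(A)$. The two off-diagonal corners of a matrix algebra split $K$ into two summands, which will be $G_+$ and $G_-$. The main difficulty is to make these summands coherently lax monoidal. We do this in \S \ref{sec3}, by realizing each of them as the endomorphism object of a free module. The applications are given in \S \ref{sec4}.

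We know of no earlier solution to these problems for ring spectra. The closest results we know are those of Heuts and Land \cite{HL}, who show that $n$-fold loop objects of augmented $\mathbb{E}_n$-algebras are trivial, and that maps between the monads associated to the stable $\mathbb{E}_n$-operads come from maps of operads. For spectra, the first of these results gives another way to see that the underlying object of $\Phi(A)$ depends only on that of $A$. Problem $(2)$ has been solved for $\infty$-categories by To\"en \cite{Toen}, and for ordinary commutative rings and schemes over an arbitrary base by van Dobben de Bruyn \cite{vDdB}. The technique of obtaining a coherent algebra structure from the endomorphisms of a free module is used by Lurie to prove the uniqueness of units \cite[\S\S 2.7--2.8]{DAG}, and we rely on his theory of endomorphism objects.

\subsection*{Notation and Terminology}

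Our reference for higher algebra is \cite{HA}. We enlarge the universe when necessary, so that the $\infty$-categories under discussion are small. The sphere spectrum is denoted by $\Sph$. A functor is {\it left exact} if it preserves finite limits.

Let $\calC$ be a monoidal $\infty$-category with unit $\one$. We write $\calC^{\rev}$ for $\calC$ with the reversed tensor product, and $A \mapsto A^{\op}$ for the equivalence $\Alg(\calC) \simeq \Alg(\calC^{\rev})$. The objects of $\BMod(\calC)$ are triples $(A,N,B)$, where $N$ is an $A$-$B$-bimodule, and $\BMod_{A,B}$ is the fiber over $(A,B)$. The objects of $\RMod(\calC)$ are pairs $(M,B)$, where $M$ is a right $B$-module. We identify $(M,B)$ with $(\one,M,B)$.

We sometimes describe morphisms by formulas in elements. For instance, if $\theta \colon \one \to N$ is a morphism and $N$ is a left $A$-module, then $a \mapsto a\theta$ denotes the composition $A \to A \otimes N \to N$. Such calculations take place in the homotopy category. They serve only to check that an object vanishes, or that a map which has already been constructed is an equivalence.

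\section{Triangular Algebras}\label{sec1}

In \S \ref{sec11} we fix the class of monoidal $\infty$-categories with which we work and state the main theorem. In \S \ref{sec12} we construct the triangular algebra associated to a bimodule.

\subsection{Admissible Monoidal $\infty$-Categories}\label{sec11}

\begin{definition}
A monoidal $\infty$-category is {\it admissible} if it is additive, is idempotent complete and has finite limits, and its tensor product preserves finite direct sums in each variable.
\end{definition}

\begin{example}
Spectra, connective spectra, and modules or perfect modules over an $\mathbb{E}_2$-ring form admissible monoidal $\infty$-categories. So does any abelian category with a biadditive monoidal structure.
\end{example}

Let $\Fun^{\lex}$ denote the $\infty$-category of left exact functors, and $\Lax^{\lex}$ that of lax monoidal functors whose underlying functor is left exact. Limits of algebras are computed on underlying objects, so each $G \in \Lax^{\lex}(\calC,\calD)$ induces a left exact functor $\Alg(G) \colon \Alg(\calC) \to \Alg(\calD)$.

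\begin{theorem}\label{main}
Let $\calC$ and $\calD$ be admissible monoidal $\infty$-categories. The formula
$\Theta(G_+,G_-)(A) = G_+(A) \times G_-(A^{\op})$
defines an equivalence of $\infty$-categories
$$\Theta \colon \Lax^{\lex}(\calC,\calD) \times \Lax^{\lex}(\calC^{\rev},\calD) \to \Fun^{\lex}(\Alg(\calC),\Alg(\calD)).$$
\end{theorem}

The proof will be completed in \S \ref{sec33}.

\begin{remark}\label{families}
If $\calC$ is admissible, then so is $\Fun(\calX,\calC)$, with the pointwise tensor product, for any $\infty$-category $\calX$. Algebras and bimodules in $\Fun(\calX,\calC)$ are the same as functors from $\calX$ to $\Alg(\calC)$ and $\BMod(\calC)$. We will make constructions functorial by carrying them out in $\Fun(\calX,\calC)$.
\end{remark}

\begin{remark}\label{envelope}
An admissible $\calC$ is a full monoidal subcategory of the $\infty$-category $\widehat{\calC}$ of product-preserving presheaves on $\calC$, and is closed under finite sums and retracts there. The $\infty$-category $\widehat{\calC}$ is presentable and additive, and its tensor product preserves colimits in each variable \cite[\S 4.8.1]{HA}.

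By \cite{GGN}, the canonical monoidal functor $\widehat{\calC} \to \Sp_{\geq 0} \otimes \widehat{\calC}$ is an equivalence. Let $\calP \subseteq \Sp$ be the full subcategory of finite sums of copies of $\Sph$. We obtain a monoidal functor $\otimes \colon \calP \times \calC \to \calC$, additive in each variable, with $\Sph \otimes X \simeq X$. In particular, there is a functor
$$\Alg(\calP) \times \Alg(\calC) \to \Alg(\calC), \qquad (\Gamma,A) \mapsto \Gamma \otimes A.$$
Note that homotopy classes of morphisms in $\calP$ are integer matrices.
\end{remark}

\subsection{Corners}\label{sec12}

A module over a product of two rings is the direct sum of a module over each factor. The same is true in any admissible monoidal $\infty$-category $\calC$.

\begin{lemma}\label{peirce}
Let $A_0, A_1, B \in \Alg(\calC)$. Restriction along the projections, followed by direct sum, is an equivalence
$$\BMod_{A_0,B} \times \BMod_{A_1,B} \to \BMod_{A_0 \times A_1, B}.$$
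The analogous statement holds for a product acting on the right.
\end{lemma}

\begin{proof}
By Remark \ref{envelope}, it is enough to prove this in $\widehat{\calC}$. The forgetful functors from the two sides to $\widehat{\calC}$ are conservative and preserve colimits. Their left adjoints are
$$X \mapsto (A_0 \otimes X \otimes B,\, A_1 \otimes X \otimes B), \qquad X \mapsto (A_0 \times A_1) \otimes X \otimes B.$$
The comparison map between the two monads is an equivalence, so the result follows from the Barr--Beck theorem in the form \cite[Corollary 4.7.3.16]{HA}.
\end{proof}

\begin{notation}
We write $e_0$ and $e_1$ for the idempotents $(1,0)$ and $(0,1)$ of $A_0 \times A_1$, and $e_iX$, $Xe_j$ for the summands supplied by Lemma \ref{peirce}. A bimodule $X$ over $A_0 \times A_1$ is the sum of its four {\it corners} $X_{ij} = e_i X e_j \in \BMod_{A_i,A_j}$. This applies in particular to any algebra under $A_0 \times A_1$.
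\end{notation}

\begin{definition}
Let $(A,N,B) \in \BMod(\calC)$. A {\it triangular algebra on $(A,N,B)$} is an algebra $T$ under $A \times B$, together with an equivalence of bimodules $N \simeq T_{01}$, such that $T_{10} \simeq 0$ and the maps $A \to T_{00}$ and $B \to T_{11}$ are equivalences.
\end{definition}

\begin{proposition}\label{tri}
Let $(A,N,B) \in \BMod(\calC)$, and put $R = A \times B$.
\begin{itemize}
\item[$(1)$] There is a triangular algebra on $(A,N,B)$.
\item[$(2)$] If $T$ is any such triangular algebra and $T'$ is any algebra under $R$, then
$\Map_{R/}(T,T') \simeq \Map_{\BMod_{A,B}}(N,T'_{01}).$
In particular, $T$ is unique up to equivalence.
\item[$(3)$] There is an essentially unique map $p \colon T \to R$ of algebras under $R$, and its fiber is $N$.
\end{itemize}
\end{proposition}

\begin{proof}
Regard $N$ as an $R$-bimodule through the two projections. Algebras under $R$ in $\widehat{\calC}$ are algebra objects in $R$-bimodules, and the free one on $N$ has underlying bimodule $\bigoplus_{n \geq 0} N^{\otimes_R n}$ \cite[3.4.1.7, 4.4.1.28, 4.1.1.18]{HA}. Since $B \otimes_R A \simeq Be_0 \simeq 0$, we have $N \otimes_R N \simeq 0$. The free algebra is therefore $R \oplus N$. It belongs to $\calC$ and is triangular, which proves $(1)$. Its canonical map to any other triangular algebra on $(A,N,B)$ is an equivalence on each corner, which proves $(2)$. Assertion $(3)$ follows from $(2)$, because $R_{01} \simeq 0$.
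\end{proof}

\begin{remark}\label{trilax}
Applying Proposition \ref{tri} to the tautological bimodule in $\Fun(\BMod(\calC),\calC)$, we obtain a functor $\T \colon \BMod(\calC) \to \Alg(\calC)$ and natural maps
$$A \times B \to \T(A,N,B) \stackrel{p}{\to} A \times B.$$
By uniqueness, every family of triangular algebras is obtained by applying $\T$ to a family of bimodules. An additive lax monoidal functor $G$ preserves products of algebras and direct sums of bimodules. It therefore carries a triangular algebra on $(A,N,B)$ to a triangular algebra on $(GA,GN,GB)$.
\end{remark}

\begin{notation}\label{lambda}
Let $\Lambda \in \Alg(\calP)$ be a triangular algebra on $(\Sph,\Sph,\Sph)$, with structure map $s_0 \colon \Sph \times \Sph \to \Lambda$. Then $\pi_0 \Lambda$ is the ring of upper triangular $2 \times 2$ integer matrices. We denote matrix units by $u_{ij}$. Choose a second algebra map $s_1 \colon \Sph \times \Sph \to \Lambda$ such that $p s_1 \simeq \id$ and, on $\pi_0$,
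$$s_1(a,b) = \begin{pmatrix} a & a-b \\ 0 & b \end{pmatrix}.$$
To construct one, let $s$ be the composite of $s_0$ with conjugation by $1 - u_{01}$. Then $ps$ is the identity on $\pi_0$, hence is an equivalence, and we can take $s_1 = s(ps)^{-1}$.
\end{notation}

Since $\Sph$ is an initial algebra, $s_0$ and $s_1$ agree on the diagonal $\Sph \to \Sph \times \Sph$. By Remark \ref{trilax}, the map $s_0$ exhibits $\Lambda \otimes A$ as $\T(A,A,A)$, naturally in $A \in \Alg(\calC)$.

\begin{lemma}\label{square}
For each $A \in \Alg(\calC)$, the resulting diagram is a pullback square in $\Alg(\calC)$:
$$\begin{CD} A @>>> A \times A \\ @VVV @VV{s_1}V \\ A \times A @>{s_0}>> \Lambda \otimes A. \end{CD}$$
\end{lemma}

\begin{proof}
In the homotopy category, the associated sequence $A \to A^{4} \to A^{3}$ is obtained by tensoring $A$ with a short exact sequence of free abelian groups. It is therefore split exact.
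\end{proof}

\section{Linearization}\label{sec2}

From now until \S \ref{sec33}, we fix admissible monoidal $\infty$-categories $\calC$ and $\calD$ and a left exact functor $\Phi \colon \Alg(\calC) \to \Alg(\calD)$. In this section we describe the underlying object of $\Phi(A)$. We define the candidate in \S \ref{sec21} and compare it with $\Phi(A)$ in \S \ref{sec22}.

\subsection{The Linear Part of a Functor}\label{sec21}

\begin{notation}
Let $K(A,N,B)$ be the fiber of $\Phi(p) \colon \Phi \T(A,N,B) \to \Phi A \times \Phi B$. There is a natural decomposition of $(\Phi A \times \Phi B)$-bimodules
$$\Phi \T(A,N,B) \simeq (\Phi A \times \Phi B) \oplus K(A,N,B).$$
For $X \in \calC$, let $K(X) \in \calD$ be the underlying object of $K(\one,X,\one)$.
\end{notation}

\begin{lemma}\label{K}
\begin{itemize}
\item[$(1)$] If $(A',N',B') \to (A,N,B)$ induces an equivalence $N' \to N$ in $\calC$, then $K(A',N',B') \to K(A,N,B)$ is an equivalence in $\calD$. In particular, the underlying object of $K(A,N,B)$ is naturally equivalent to $K(N)$.
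\item[$(2)$] The functor $K \colon \calC \to \calD$ is left exact, hence additive.
\item[$(3)$] The multiplication of $\Phi \T(A,N,B)$ restricts to the zero map on $K(N) \otimes K(N)$.
\end{itemize}
\end{lemma}

\begin{proof}
In the situation of $(1)$, the algebra $\T(A',N',B')$ is the pullback of $p$ along $A' \times B' \to A \times B$, and $\Phi$ preserves this pullback. Assertion $(2)$ holds because $X \mapsto \T(\one,X,\one)$ is a left exact functor to $\Alg(\calC)_{/\one \times \one}$.

For $(3)$, note that the multiplication restricts to maps $\mu_N \colon K(N) \otimes K(N) \to K(N)$ in the homotopy category, natural in $N \in \BMod_{A,B}$. Let $i_0,i_1 \colon N \to N \oplus N$ be the inclusions and $q_0,q_1$ the projections, and put $\nu = \mu_{N \oplus N} \circ (K(i_0) \otimes K(i_1))$. Naturality gives $K(q_0)\nu = K(q_1)\nu = 0$ and $K(q_0+q_1)\nu = \mu_N$. Since $K$ is additive, $\mu_N = 0$.
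\end{proof}

\begin{notation}\label{Q}
Let $Q(A,N,B) = (\Phi \T(A,N,B))_{01} \simeq K(A,N,B)_{01}$. This is a $\Phi A$-$\Phi B$-bimodule, and it defines a functor $Q \colon \BMod(\calC) \to \BMod(\calD)$. Let $E(X)$ be the underlying object of $Q(\one,X,\one)$. By Lemma \ref{K}, the underlying object of $Q(A,N,B)$ is $E(N)$. The functor $E \colon \calC \to \calD$ is a retract of $K$, and so is left exact.
\end{notation}

\subsection{The Comparison Map}\label{sec22}

The maps $s_0$ and $s_1$ are both sections of $p \colon \Lambda \otimes A \to A \times A$. We can therefore define a morphism in the additive $\infty$-category $\Fun(\Alg(\calC),\calD)$ by
$$\delta \colon \Phi A \to K(A), \qquad \delta(a) = \Phi(s_1)(a,0) - \Phi(s_0)(a,0).$$

\begin{proposition}\label{delta}
The map $\delta$ is an equivalence for every $A \in \Alg(\calC)$.
\end{proposition}

Before giving the proof, we describe how $\delta$ interacts with the corners of $K(A) = K(A,A,A)$. The algebra $\Phi(\Lambda \otimes A)$ contains the idempotents $e_0$, $e_1$ coming from $s_0$, and another idempotent $e'_0 = \Phi(s_1)(1,0)$. Put $\theta_A = e'_0 - e_0$. We let $\Phi A$ act on $\Phi(\Lambda \otimes A)$ through the diagonal map $A \to \Lambda \otimes A$, which factors through both $s_0$ and $s_1$. This action commutes with $e_0$, $e_1$ and $e'_0$, and
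\begin{equation}\label{eqdelta}
\delta(a) = a\theta_A = \theta_A a.
\end{equation}
Let $\delta_+$ and $\delta_-$ be the components of $\delta$ in $K(A)_{01} = E(A)$ and in $K(A)_{10}$.

\begin{corollary}\label{twocorners}
The map $(\delta_+,\delta_-) \colon \Phi A \to K(A)_{01} \oplus K(A)_{10}$ is an equivalence.
\end{corollary}

\begin{proof}
Lemma \ref{K} gives $\theta_A^2 = 0$. Since $e_0 + \theta_A$ is idempotent, it follows that $\theta_A = e_0 \theta_A + \theta_A e_0$. Hence $e_0\theta_A e_0 = e_1 \theta_A e_1 = 0$. By (\ref{eqdelta}), the components of $\delta$ in $K(A)_{00}$ and $K(A)_{11}$ vanish. As $\delta$ is an equivalence, these two corners are zero.
\end{proof}

\begin{notation}
Put $\eta_A = e_0 \theta_A e_1 = e_0 e'_0 e_1 \colon \one \to E(A)$, and $\eta = \eta_{\one}$. By naturality, $\eta_A$ is the image of $\eta$ under the map induced by the unit $\one \to A$. In terms of the bimodule structure on $Q(A,A,A)$, we have
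\begin{equation}\label{eqplus}
\delta_+(a) = a \eta_A = \eta_A a.
\end{equation}
\end{notation}

The proof of Proposition \ref{delta} rests on the following lemma.

\begin{lemma}\label{predelta}
\begin{itemize}
\item[$(1)$] For every algebra $A$, the fiber of $\delta \colon \Phi A \to K(A)$ is zero.
\item[$(2)$] Let $T = \T(A,N,B)$ and $R = A \times B$. Then $\delta$ induces an equivalence
$\fib(\Phi T \to \Phi R) \to \fib(K(T) \to K(R)).$
\end{itemize}
\end{lemma}

\begin{proof}
With respect to the decomposition $\Phi(\Lambda \otimes A) \simeq (\Phi A)^2 \oplus K(A)$, we can write $\Phi(s_0) = (\id,0)$ and $\Phi(s_1) = (\id,d)$. Applying $\Phi$ to the square of Lemma \ref{square}, we see that the diagonal exhibits $\Phi A$ as the fiber of $d$. Thus the second projection $\fib(d) \to \Phi A$ is an equivalence. Its fiber is $\fib(\delta)$, which proves $(1)$.

The formula for $\delta$ defines a map $\Psi(\Sph) \to \fib(\Psi(\Lambda) \to \Psi(\Sph \times \Sph))$ for any product-preserving functor $\Psi \colon \Alg(\calP) \to \calD$. The map in $(2)$ arises in this way from
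$$\Psi(\Gamma) = \fib(\Phi(\Gamma \otimes T) \to \Phi(\Gamma \otimes R)).$$
By Remark \ref{trilax}, $\Gamma \otimes T$ is triangular on $(\Gamma \otimes A, \Gamma \otimes N, \Gamma \otimes B)$, naturally in $\Gamma$. Hence $\Psi(\Gamma) \simeq K(\Gamma \otimes N)$, which is an additive functor of the underlying spectrum of $\Gamma$. It remains to note that $a \mapsto s_1(a,0) - s_0(a,0) = a u_{01}$ identifies $\Sph$ with the fiber of the split surjection $\Lambda \to \Sph \times \Sph$.
\end{proof}

If $\calD$ is stable, Proposition \ref{delta} follows at once from $(1)$. In general we need to use full matrix algebras as well.

\begin{proof}[Proof of Proposition \ref{delta}]
Fix $Z \in \calD$. For every algebra $B$, Lemma \ref{predelta} shows that $\Map(Z,\Phi B) \to \Map(Z,K(B))$ is a map of grouplike $\mathbb{E}_\infty$-spaces with contractible fiber, and so is an inclusion of path components. Call a homotopy class in $[Z,K(B)]$ {\it liftable} if it lies in the image. We must show that every class $x \in [Z,K(A)]$ is liftable. We use two properties:
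\begin{itemize}
\item[$(a)$] The liftable classes form a subgroup, and are preserved by algebra maps.
\item[$(b)$] If $V$ is the equalizer of two algebra maps $B \rightrightarrows B'$, then a class in $[Z,K(V)]$ is liftable provided that its image in $[Z,K(B)]$ is liftable.
\end{itemize}
The first is clear. The second holds because $\Phi$ and $K$ both preserve equalizers, and $\Map(Z,\Phi B') \to \Map(Z,K(B'))$ is an inclusion of path components.

For $\Gamma \in \Alg(\calP)$, additivity gives $[Z,K(\Gamma \otimes A)] = \pi_0\Gamma \otimes [Z,K(A)]$. When $\Gamma = \Lambda$, the class $u_{01} \otimes x$ is liftable, by Lemma \ref{predelta}$(2)$ applied to $T = \Lambda \otimes A$. Now consider the block diagonal map
$$\Gamma_0 = \End(\Sph) \times \End(\Sph^{\oplus 2}) \to \Gamma = \End(\Sph^{\oplus 3}).$$
Proposition \ref{tri} provides an algebra map $\Lambda \to \Gamma$ carrying $u_{01}$ to $u_{01}$. The $\mathrm{GL}_3(\Z)$-conjugates of $u_{01}$ include the matrices $u_{ij}$ and $u_{ij} - u_{ji} + u_{jj} - u_{ii}$ for all $i \neq j$, so they span the matrices of trace zero. By $(a)$, the class $\gamma \otimes x \in [Z,K(\Gamma \otimes A)]$ is liftable whenever $\gamma$ has trace zero.

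Let $w = \left(\begin{smallmatrix} 0 & 1 \\ -1 & 1 \end{smallmatrix}\right)$. This matrix has trace $1$, and both $w$ and $w-1$ are invertible over $\Z$. Conjugation by the automorphism $1 \oplus w$ of $\Sph \oplus \Sph^{\oplus 2}$ defines an automorphism $g$ of the algebra map $\Gamma_0 \to \Gamma$. Let $V_0$ and $V$ be the equalizers of $g$ and the identity on $\Gamma_0 \otimes A$ and on $\Gamma \otimes A$. Their underlying objects are the fibers of $g - \id$. Since $g - \id$ is invertible on the two off-diagonal blocks of $\Gamma$, the map $V_0 \to V$ is an equivalence.

Take $\gamma = 1 \oplus (-w)$. The class $\gamma \otimes x \in [Z,K(\Gamma_0 \otimes A)]$ is fixed by $g$, so it is the image of some $y \in [Z,K(V_0)]$. Since $\gamma$ has trace zero and $V_0 \simeq V$, property $(b)$ shows that $y$ is liftable. The algebra map $V_0 \to \Gamma_0 \otimes A \to A$ given by the first projection carries $y$ to $x$. Hence $x$ is liftable.
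\end{proof}

\section{The Multiplicative Structure}\label{sec3}

Our next task is to make $E$ into a lax monoidal functor and $\delta_+$ into a map of algebras. A ring can be recovered as the endomorphism ring of a free right module of rank one. In \S \ref{sec31} we show that $Q$, regarded as a functor on right modules, is freely generated by $\eta$ in a suitable sense. In \S \ref{sec32} we deduce that $E$ is its endomorphism object, which supplies both of the structures we need. We prove Theorem \ref{main} in \S \ref{sec33}.

\subsection{A Free Module}\label{sec31}

\begin{notation}
The functor $(M,B) \mapsto \Phi B$ is an algebra object of $\Fun(\RMod(\calC),\calD)$. Let $\calM$ be the $\infty$-category of right modules over it. Thus an object $H \in \calM$ is a functor $\RMod(\calC) \to \RMod(\calD)$ lying over $\Phi$. For $Z \in \calD$ and $Y \in \calC$, define objects of $\calM$ by
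$$(Z \otimes H)(M,B) = Z \otimes H(M,B), \qquad H^Y(M,B) = H(Y \otimes M,B).$$
We regard $Q$ as an object of $\calM$ by setting $Q(M,B) = Q(\one,M,B)$.
\end{notation}

\begin{definition}
An object $H \in \calM$ is {\it additive} if its underlying functor to $\calD$ has the form $(M,B) \mapsto \overline{H}(M)$ for an additive functor $\overline{H} \colon \calC \to \calD$. Let $\calM_0 \subseteq \calM$ be the full subcategory of additive objects.
\end{definition}

The object $Q$ is additive, with $\overline{Q} = E$. If $H$ is additive, then so are $Z \otimes H$ and $H^Y$.

\begin{proposition}\label{free}
For $Z \in \calD$ and $H \in \calM_0$, evaluation at $(\one,\one)$ followed by composition with $Z \otimes \eta$ is a homotopy equivalence
$$\rho \colon \Map_{\calM}(Z \otimes Q,H) \to \Map_{\calD}(Z,\overline{H}(\one)).$$
In other words, the functor $\calD \to \calM_0$ given by $Z \mapsto Z \otimes Q$ has right adjoint $H \mapsto \overline{H}(\one)$.
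\end{proposition}

\begin{proof}
We first construct a map $\alpha_H \colon \overline{H}(\one) \otimes Q \to H$, natural in $H \in \calM_0$. Given $(M,B)$, put $R = \one \times B$ and $T = \T(\one,M,B)$. Let $P$ be the first row of $T$, that is, the first summand obtained by applying Lemma \ref{peirce} to the $R$-$T$-bimodule $T$. Then $P$ is a right $T$-module, and $(P,R) \simeq (\one,\one) \times (M,B)$ in $\RMod(\calC)$. We denote the two idempotents of $\Phi R$ by $f_0$ and $f_1$.

Since $H$ is additive, the restriction of the $\Phi T$-module $H(P,T)$ to $\Phi R$ is
$$H(P,R) \simeq H(\one,\one) \times H(M,B).$$
The action $H(P,T) \otimes \Phi T \to H(P,T)$ is a map of right $\Phi T$-modules. Restricting to $\Phi R$ and passing to the summands cut out by $f_1$, we obtain a map of right $\Phi B$-modules
$$H(P,T) \otimes (\Phi T) f_1 \to H(M,B).$$
Let $\alpha_H$ be its restriction to the summand $\overline{H}(\one) \otimes f_0 (\Phi T) f_1 = \overline{H}(\one) \otimes Q(M,B)$. We perform these steps for the tautological family over $\RMod(\calC)$, as in Remark \ref{families}, so that $\alpha_H$ is a morphism of $\calM$. Each step is functorial in $H$.

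We will prove the following:
\begin{itemize}
\item[$(i)$] For $H \in \calM_0$, the endomorphism $h \mapsto \alpha_H(h \otimes \eta)$ of $\overline{H}(\one)$ is an equivalence.
\item[$(ii)$] For each $(M,B)$, the endomorphism $x \mapsto \alpha_Q(\eta \otimes x)$ of $Q(M,B)$ is an equivalence.
\end{itemize}
Granting these, define $\beta(v) = \alpha_H \circ (v \otimes Q)$ for $v \colon Z \to \overline{H}(\one)$. Then $\rho\beta$ is postcomposition with the map in $(i)$. By the naturality of $\alpha$, the map $\beta\rho$ is precomposition with the endomorphism $\alpha_{Z \otimes Q} \circ (Z \otimes \eta \otimes Q)$ of $Z \otimes Q$. On underlying objects, this endomorphism is the tensor product of $Z$ with the map in $(ii)$. Thus $\rho\beta$ and $\beta\rho$ are both equivalences, and so is $\rho$.

To prove $(i)$, we make a general observation. Let $s \colon \one \times \one \to B$ be an algebra map and $M$ a right $B$-module. Then $\Phi(s)(1,0)$ acts on $H(M,B) = \overline{H}(M)$ as the image under $\overline{H}$ of the action of $s(1,0)$ on $M$. Indeed, after restricting along $s$ we may assume that $B = \one \times \one$. Then $(M,B)$ is a product $(M_0,\one) \times (M_1,\one)$, this product is preserved by $H$, and both maps are the projection onto $\overline{H}(M_0)$.

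Now take $(M,B) = (\one,\one)$ in the construction of $\alpha_H$, so that $T = \Lambda \otimes \one$ and $P = \one \oplus \one$. Since $\eta = e_0 e'_0 e_1$, the map in $(i)$ is the component, from the first summand to the second, of the action of $e'_0$ on $H(P,T) = \overline{H}(\one) \oplus \overline{H}(\one)$. By the observation, applied to $s_1$, this action is $(h,h') \mapsto (h,h)$. The component in question is the identity.

To prove $(ii)$, let $\pi \colon T \to P$ be the projection. It is a map of right $T$-modules, and it carries the unit of $T$ to the inclusion of the summand $\one$ of $P$. Using (\ref{eqplus}), we find that for $x$ in $f_0 (\Phi T) f_1$,
$$\alpha_Q(\eta \otimes x) = E(\pi)(\eta_T x) = E(\pi)(\delta_+(x)).$$
The map $E(\pi)$ is the identity on the summand $E(M)$. It is therefore enough to show that $\delta \colon \Phi T \to K(T)$ carries $f_0 (\Phi T) f_1$ by an equivalence onto $E(M) = e_0 K(M) e_1$.

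By Lemma \ref{predelta}, $\delta$ carries $\fib(\Phi T \to \Phi R)$ by an equivalence onto the summand $K(M)$ of $K(T)$. By (\ref{eqdelta}), it commutes with left and right multiplication by $f_i$, where $f_i$ acts on $K(T,T,T)$ as $(f_i,f_i)$. So it suffices to check that $(f_i,f_i)$ and $e_i$ act in the same way, on either side, on the summand $K(M) = K(R,M,R)$. The two projections give a morphism $(R,M,R) \to (\one,M,B)$, which induces an equivalence on $K$ by Lemma \ref{K}. The associated map $\Phi R \times \Phi R \to \Phi \one \times \Phi B$ carries $(f_i,f_i)$ and $e_i$ to the same idempotent, as required.
\end{proof}

\subsection{Endomorphisms of the Free Module}\label{sec32}

Let $\LM$ be the $\infty$-operad which governs left modules, with colors $\mathfrak{a}$ and $\mathfrak{m}$. By a {\it pair} we mean an $\LM$-monoidal $\infty$-category, that is, a monoidal $\infty$-category together with an $\infty$-category left-tensored over it. A {\it lax map} of pairs is a map of $\infty$-operads over $\LM$. We need three standard facts.

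\begin{itemize}
\item[$(F1)$] The formula $Y \otimes (M,B) = (Y \otimes M,B)$ makes $(\calC,\RMod(\calC))$ into a pair, with a map of pairs to $(\ast,\Alg(\calC))$. There is an equivalence $\LMod(\RMod(\calC)) \simeq \BMod(\calC)$. These constructions are functorial for lax monoidal functors, which induce lax maps of pairs. See \cite[\S 4.3.2]{HA}, where the tensored $\infty$-categories $\RMod_B(\calC)$ are assembled into a family over $\Alg(\calC)$; we use the total $\infty$-category of this family.

\item[$(F2)$] Given two pairs $\mathbf{V}$ and $\mathbf{V}'$, there is a Day convolution $\infty$-operad $\Fun^{\LM}(\mathbf{V},\mathbf{V}')$ over $\LM$, whose $\LM$-algebras are the lax maps $\mathbf{V} \to \mathbf{V}'$. Its colors are functors between corresponding fibers, and an operation $(F_1,\ldots,F_n) \to F$ is a natural transformation
$F_1(Y_1) \otimes \cdots \otimes F_n(Y_n) \to F(Y_1 \otimes \cdots \otimes Y_n).$
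See \cite[\S 2.2.6]{HA}.

\item[$(F3)$] Let $(\mathcal{V},\mathcal{N})$ be a pair and $X \in \mathcal{N}$. Suppose that $\epsilon \colon V \otimes X \to X$ induces equivalences $\Map(V',V) \simeq \Map(V' \otimes X,X)$ for all $V' \in \mathcal{V}$. Then $\epsilon$ underlies an action of an algebra on $X$, and any action with this underlying map is a final object of $\LMod(\mathcal{N}) \times_{\mathcal{N}} \{X\}$. See \cite[\S 2.7]{DAG} or \cite[\S 4.7.1]{HA}.
\end{itemize}

\begin{remark}\label{operadic}
Fact $(F3)$ extends to an arbitrary $\infty$-operad $\calO$ over $\LM$, if we assume that $\epsilon \in \Mul(V,X;X)$ induces equivalences
$$\Mul(V_1,\ldots,V_n;V) \simeq \Mul(V_1,\ldots,V_n,X;X)$$
for all $n \geq 0$ and all $V_i \in \calO_{\mathfrak{a}}$. Here $\Mul$ denotes operations with the inputs in the indicated order. Indeed, $\calO$ is a full suboperad of its $\LM$-monoidal envelope \cite[\S 2.2.4]{HA}, in which every object of color $\mathfrak{a}$ is a tensor product $V_1 \otimes \cdots \otimes V_n$. So $(F3)$ applies in the envelope, and the final object which it produces lies in $\calO$.
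\end{remark}

\begin{definition}
An {\it action on $Q$} of a lax monoidal functor $G \colon \calC \to \calD$ is a lax map
$$(\calC,\RMod(\calC)) \to (\calD,\RMod(\calD))$$
which lies over $\Phi \colon (\ast,\Alg(\calC)) \to (\ast,\Alg(\calD))$ and has components $G$ and $Q \in \calM$.
\end{definition}

\begin{proposition}\label{final}
The functor $E$ admits a lax monoidal structure and an action on $Q$ which is final among actions of lax monoidal functors on $Q$. If $G$ acts on $Q$, the resulting map $G \to E$ is given by
$$G(Y) \xrightarrow{\id \otimes \eta} G(Y) \otimes Q(\one,\one) \to Q(Y,\one) = E(Y).$$
\end{proposition}

\begin{proof}
Put $\mathbf{V} = (\calC,\RMod(\calC))$. The composite $\mathbf{V} \to (\ast,\Alg(\calC)) \to (\ast,\Alg(\calD))$ is an $\LM$-algebra in the corresponding Day convolution. Use it to form the fiber product of $\infty$-operads
$$\calO = \Fun^{\LM}(\mathbf{V},(\calD,\RMod(\calD))) \times_{\Fun^{\LM}(\mathbf{V},(\ast,\Alg(\calD)))} \LM.$$
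By $(F2)$, we have $\calO_{\mathfrak{a}} = \Fun(\calC,\calD)$ and $\calO_{\mathfrak{m}} = \calM$, and the $\LM$-algebras in $\calO$ with underlying module $Q$ are exactly the actions on $Q$. Moreover, $\Mul(G_1,\ldots,G_n,Q;Q)$ is the space of natural transformations
$$G_1(Y_1) \otimes \cdots \otimes G_n(Y_n) \otimes Q \to Q^{Y_1 \otimes \cdots \otimes Y_n}$$
of functors $\calC^n \to \calM_0$.

The right adjoint of Proposition \ref{free} carries $Q^Y$ to $E(Y)$. Its counit is a natural map $E(Y) \otimes Q \to Q^Y$, that is, an operation $\epsilon \in \Mul(E,Q;Q)$. Composition with $\epsilon$ gives a map
$$\Mul(G_1,\ldots,G_n;E) \to \Mul(G_1,\ldots,G_n,Q;Q).$$
This is an equivalence, because the adjunction induces an adjunction between $\Fun(\calC^n,\calD)$ and $\Fun(\calC^n,\calM_0)$. The first assertion now follows from Remark \ref{operadic}. The map $G(Y) \to E(Y)$ is adjoint to the action $G(Y) \otimes Q \to Q^Y$, which gives the stated formula.
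\end{proof}

\begin{proposition}\label{compare}
There is a natural map of algebras $\Phi A \to E(A)$ whose underlying map in $\calD$ is homotopic to $\delta_+$ for each $A \in \Alg(\calC)$.
\end{proposition}

\begin{proof}
Let $\calW = \Fun(\Alg(\calC),\calD)$, with the pointwise tensor product. Then $\Phi$ and $\Alg(E)$ are algebra objects of $\calW$. Let $\calM'$ be the $\infty$-category of right modules in $\Fun(\BMod(\calC),\calD)$ over the algebra $(A,N,B) \mapsto \Phi B$. It is left-tensored over $\calW$ by
$$(W \otimes H)(A,N,B) = W(A) \otimes H(A,N,B).$$
Define $Q' \in \calM'$ by $Q'(A,N,B) = Q(\one,N,B)$. The algebra $\Phi$ acts on $Q'$, since $Q(\one,N,B)$ is the underlying right module of the bimodule $Q(A,N,B)$. The algebra $\Alg(E)$ also acts on $Q'$: by $(F1)$, the lax map of Proposition \ref{final} induces a functor $\BMod(\calC) \to \BMod(\calD)$ which makes $Q(\one,N,B)$ into an $E(A)$-$\Phi B$-bimodule.

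We claim that the second action satisfies the hypothesis of $(F3)$. The forgetful functor
$$U \colon \BMod(\calC) \to \Alg(\calC) \times \RMod(\calC)$$
has a left adjoint $F(A,M,B) = (A, A \otimes M,B)$, and the unit and counit are equivalences on $A$ and on $B$. Hence precomposition with $U$ is left adjoint to precomposition with $F$, as functors between $\Fun(\Alg(\calC),\calM)$ and $\calM'$. Together with Proposition \ref{free}, this gives equivalences
\begin{align*}
\Map_{\calM'}(W \otimes Q',Q') &\simeq \Map_{\Fun(\Alg(\calC),\calM)}\big(A \mapsto W(A) \otimes Q,\ A \mapsto Q^A\big) \\
&\simeq \Map_{\calW}(W,\ A \mapsto E(A)),
\end{align*}
natural in $W$. The action of $\Alg(E)$ is the composition
$$E(A) \otimes Q(N,B) \stackrel{\epsilon}{\to} Q(A \otimes N,B) \to Q(N,B).$$
Evaluating on $N = A \otimes M$ and precomposing with the unit $M \to A \otimes M$, we recover $\epsilon$. Thus this action corresponds to the identity under the displayed equivalences, which proves the claim.

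By $(F3)$, there is a map $\Phi \to \Alg(E)$ of algebra objects of $\calW$ which is compatible with the two actions. Its underlying map is the image of the action of $\Phi$ under the displayed equivalences. Unwinding these, we find that its value at $A$ is $a \mapsto a\eta_A$, which is $\delta_+$ by (\ref{eqplus}).
\end{proof}

\subsection{The Classification Theorem}\label{sec33}

\begin{proof}[Proof of Theorem \ref{main}]
For any $\infty$-category $\calX$, the functor $\Fun(\calX,\Theta)$ is the functor $\Theta$ for the admissible monoidal $\infty$-categories $\calC$ and $\Fun(\calX,\calD)$. By Yoneda's lemma in the homotopy category of $\infty$-categories, it therefore suffices to show that, for all $\calC$ and $\calD$, the functor $\Theta$ is bijective on equivalence classes of objects.

We first prove surjectivity. Let $\Phi$ be left exact. Propositions \ref{final} and \ref{compare} give $E_+ = E \in \Lax^{\lex}(\calC,\calD)$ and a natural algebra map $\Phi A \to E_+(A)$ lifting $\delta_+$.

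Now apply the same results to the functor $\Phi' \colon \Alg(\calC^{\rev}) \to \Alg(\calD)$ defined by $\Phi'(A^{\op}) = \Phi(A)$. In doing so, we are free to choose the data of Notation \ref{lambda} anew. We use the algebra $\Lambda^{\op}$, the maps $s_0$ and $s_1$ precomposed with the exchange of the factors of $\Sph \times \Sph$, and the generator $-u_{01}$ of the off-diagonal corner. These data have the required form, because $s_1(0,1) = u_{11} - u_{01}$. We have $\Phi'(\Lambda^{\op} \otimes A^{\op}) = \Phi(\Lambda \otimes A)$, with the roles of $e_0$ and $e_1$ exchanged. The comparison map for $\Phi'$ is
$$a \mapsto \Phi(s_1)(0,a) - \Phi(s_0)(0,a) = -\delta(a).$$
We obtain $E_- \in \Lax^{\lex}(\calC^{\rev},\calD)$ and a natural algebra map $\Phi A \to E_-(A^{\op})$ lifting $-\delta_- \colon \Phi A \to K(A)_{10}$. By Corollary \ref{twocorners}, the two maps together give an equivalence $\Phi \simeq \Theta(E_+,E_-)$.

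We now prove injectivity. The lax monoidal functor $E$ of Proposition \ref{final} depends, up to equivalence, only on the equivalence class of $\Phi$. We will show that if $\Phi = \Theta(G_+,G_-)$, then $G_+ \simeq E$ as lax monoidal functors. Applying this to $\Phi' = \Theta(G_-,G_+)$ will then show that $\Phi$ also determines $G_-$.

Write $\Phi = \Phi_+ \times \Phi_-$ for the given decomposition, and let $T = \T(\one,M,B)$. The $(0,1)$-corner of $G_+(T)$ is $G_+(M)$, by Remark \ref{trilax}. The $(0,1)$-corner of $G_-(T^{\op})$ is $G_-(T_{10}) \simeq 0$. Hence $Q(M,B)$ is naturally equivalent to the module $G_+(M) \times 0$ over $\Phi_+ B \times \Phi_- B$.

By $(F1)$, $G_+$ induces a lax map $(\calC,\RMod(\calC)) \to (\calD,\RMod(\calD))$ lying over $\Phi_+$. There is also a lax map lying over $\Phi_-$, with components $Y \mapsto 0$ and $(M,B) \mapsto (0,\Phi_- B)$. It exists because the zero object and the zero modules span a full suboperad of $(\calD,\RMod(\calD))$ which projects by an equivalence to $(\ast,\Alg(\calD))$. Products of lax maps are computed objectwise \cite[\S 3.2.2]{HA}, so the product of these two is an action of $G_+$ on $Q$.

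Proposition \ref{final} now gives a map of lax monoidal functors $G_+ \to E$. Under the identification $E(Y) \simeq G_+(Y)$ above, it is right multiplication by $\eta \colon \one \to G_+(\one)$. In $G_+(\Lambda \otimes \one) \simeq G_+(\one)^{3}$, the element $e'_0$ is $u_{00} + u_{01}$ times the unit of $G_+(\one)$. Thus $\eta = e_0 e'_0 e_1$ is the unit, and $G_+ \to E$ is an equivalence.
\end{proof}

\section{Applications}\label{sec4}

An equivalence of $\infty$-categories is left exact, so Theorem \ref{main} describes all equivalences between $\infty$-categories of algebras. We make this explicit in \S \ref{sec41}. In \S \ref{sec42} we consider functors which preserve further limits or colimits.

\subsection{Equivalences}\label{sec41}

\begin{theorem}\label{reconstruct}
Let $\calC$ and $\calD$ be admissible monoidal $\infty$-categories.
\begin{itemize}
\item[$(1)$] For every equivalence $\Phi \colon \Alg(\calC) \to \Alg(\calD)$, there are product decompositions of monoidal $\infty$-categories $\calC \simeq \calC_+ \times \calC_-$ and $\calD \simeq \calD_+ \times \calD_-$ such that $\Phi$ is induced by monoidal equivalences $\calC_+ \simeq \calD_+$ and $\calC_-^{\rev} \simeq \calD_-$.
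\item[$(2)$] Suppose that the unit of $\calC$ is nonzero and indecomposable. Writing $\Eq$ and $\Eq^{\otimes}$ for the spaces of equivalences and of monoidal equivalences, we have
$$\Eq(\Alg(\calC),\Alg(\calD)) \simeq \Eq^{\otimes}(\calC,\calD) \amalg \Eq^{\otimes}(\calC^{\rev},\calD).$$
\end{itemize}
\end{theorem}

\begin{proof}
Write $\Phi = \Theta(G_+,G_-)$ and $\Phi^{-1} = \Theta(H_+,H_-)$. A lax monoidal functor remains lax monoidal when both tensor products are reversed, and with this understanding
$$\Phi^{-1} \Phi \simeq \Theta(H_+G_+ \times H_-G_-,\ H_+G_- \times H_-G_+).$$
The identity functor is $\Theta(\id,0)$. Put $P_{\pm} = H_{\pm}G_{\pm}$. Theorem \ref{main} gives $H_{\pm}G_{\mp} \simeq 0$ and an equivalence of lax monoidal functors $\id_{\calC} \simeq P_+ \times P_-$. The same holds with $G$ and $H$ exchanged. In particular $G_{\pm}H_{\mp} \simeq 0$, so that $P_{\pm}P_{\mp} \simeq 0$.

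Let $\calC_{\pm}$ be the full subcategory on which $P_{\mp}$ vanishes. The natural splitting $X \simeq P_+X \oplus P_-X$ shows that $\calC \simeq \calC_+ \times \calC_-$. The pairing of the lax monoidal functor $P_+ \times P_-$ vanishes on $P_{\pm}X \otimes P_{\mp}Y$, while that of $\id_{\calC}$ is an equivalence. Therefore
$$P_{\pm}X \otimes P_{\mp}Y \simeq 0, \qquad P_{\pm}X \otimes P_{\pm}Y \simeq P_{\pm}(X \otimes Y),$$
and the decomposition of $\calC$ is monoidal. We decompose $\calD$ in the same way.

The vanishing statements above show that $G_{\pm}$ is zero on $\calC_{\mp}$ and takes values in $\calD_{\pm}$, and similarly for $H_{\pm}$. The restrictions of $G_+$ and $H_+$ to $\calC_+$ and $\calD_+$ are mutually inverse as lax monoidal functors, so they are monoidal equivalences. The same argument applies to $\calC_-^{\rev}$ and $\calD_-$. This proves $(1)$.

In the situation of $(2)$, exactly one of $\calC_+$ and $\calC_-$ is zero. So $\Theta(G_+,G_-)$ is an equivalence precisely when one of $G_{\pm}$ is zero and the other is a monoidal equivalence. The zero lax monoidal functor is a final object, and so has a contractible space of automorphisms. Assertion $(2)$ now follows from Theorem \ref{main}.
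\end{proof}

\begin{corollary}\label{spectra}
The space of autoequivalences of the $\infty$-category of associative ring spectra is the discrete group $\Z/2\Z$, generated by $A \mapsto A^{\op}$. The same is true for connective associative ring spectra.
\end{corollary}

\begin{proof}
The monoidal $\infty$-category $\Sp \simeq \Sp^{\rev}$ is an initial algebra among stable presentable $\infty$-categories \cite[\S 4.2]{DAG}. Likewise, $\Sp_{\geq 0}$ is an initial algebra among additive presentable $\infty$-categories \cite{GGN}. In each case, both summands in Theorem \ref{reconstruct}$(2)$ are contractible.
\end{proof}

For an $\mathbb{E}_2$-ring $R$, let $\Alg_R = \Alg(\LMod_R)$. The construction $R \mapsto \LMod_R$ is a fully faithful functor to presentably monoidal $\infty$-categories, and its image consists of the stable ones whose unit is a compact generator \cite[Proposition 7.1.2.6]{HA}. In particular, $\LMod_R^{\rev} \simeq \LMod_{\overline{R}}$ for a unique $\mathbb{E}_2$-ring $\overline{R}$, the {\it mirror} of $R$. Theorem \ref{reconstruct} therefore specializes as follows.

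\begin{corollary}
Let $R$ and $R'$ be $\mathbb{E}_2$-rings, and suppose that $\pi_0 R$ is nonzero and has no nontrivial idempotents. Then
$$\Eq(\Alg_R,\Alg_{R'}) \simeq \Eq_{\mathbb{E}_2}(R,R') \amalg \Eq_{\mathbb{E}_2}(\overline{R},R').$$
\end{corollary}

\begin{example}
Let $k$ be a nonzero commutative ring without nontrivial idempotents. Then $\Alg_k$ is the $\infty$-category of differential graded $k$-algebras, with quasi-isomorphisms inverted. It determines $k$, and its space of autoequivalences is the discrete group $\Aut(k) \times \Z/2\Z$.
\end{example}

\subsection{Eilenberg--Watts Theorems}\label{sec42}

The classical Eilenberg--Watts theorem describes well-behaved functors between module categories as tensor products or as Hom functors. We conclude with the corresponding statements for algebras.

\begin{corollary}\label{EW}
Let $\calC$ and $\calD$ be stable presentable monoidal $\infty$-categories whose tensor products preserve small colimits in each variable.
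\begin{itemize}
\item[$(1)$] A functor $\Alg(\calC) \to \Alg(\calD)$ admits a left adjoint if and only if it has the form $\Theta(G_+,G_-)$, where $G_+$ and $G_-$ admit left adjoints.
\item[$(2)$] The $\infty$-category of functors $\Alg(\Sp) \to \Alg(\calD)$ which preserve finite limits and filtered colimits is equivalent to $\Alg(\calD) \times \Alg(\calD)$. The functor corresponding to $(B_+,B_-)$ is
$$A \mapsto (A \otimes B_+) \times (A^{\op} \otimes B_-).$$
\end{itemize}
\end{corollary}

\begin{proof}
Let $\Phi = \Theta(G_+,G_-)$. Small limits and $\kappa$-filtered colimits of algebras are computed on underlying objects, so $\Phi$ preserves them if $G_+$ and $G_-$ do. The converse holds because $G_+(X) \oplus G_-(X)$ is naturally the fiber of $\Phi\T(\one,X,\one) \to \Phi(\one \times \one)$. Assertion $(1)$ now follows from Theorem \ref{main} and the adjoint functor theorem.

For $(2)$, it remains to identify the lax monoidal functors $\Sp \to \calD$ which preserve small colimits. They are the algebras in the full suboperad of the Day convolution spanned by the colimit-preserving functors. For such functors, the universal property of $\Sp$, applied in each variable, gives
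$$\Mul(G_1,\ldots,G_n;G) \simeq \Map(G_1(\Sph) \otimes \cdots \otimes G_n(\Sph),G(\Sph)).$$
Thus evaluation at $\Sph$ is an equivalence from this suboperad to $\calD$, and $B \in \Alg(\calD)$ corresponds to $X \mapsto X \otimes B$.
\end{proof}

\begin{corollary}
Let $\calC$ be admissible, and let $\Phi \colon \Alg(\calC) \to \Alg(\Sp)$ be a left exact functor whose values are homotopy commutative. Then $\Phi \simeq 0$. In particular, for $2 \leq n \leq \infty$, every left exact functor from associative ring spectra to $\mathbb{E}_n$-ring spectra is zero.
\end{corollary}

\begin{proof}
The idempotents $e_0$ and $e_1$ of $\Phi(\Lambda \otimes A)$ are central, so both off-diagonal corners vanish. Now apply Corollary \ref{twocorners}.
\end{proof}

\end{document}
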